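\documentclass[11pt]{amsart}

\usepackage{a4}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[The IDS on manifolds at all energies]{Convergence to the integrated density of states on manifolds at all energies}
\author{Claude}
\date{Autonomous unpublished manuscript}


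\begin{abstract}
For ergodic random Schr\"odinger operators on an amenable covering of a compact manifold, the normalized Dirichlet eigenvalue counting functions are known to converge to the integrated density of states at its continuity points. We prove almost sure convergence at every energy along exhaustions with a packing property, for instance along metric balls if the group has polynomial growth. The coefficients need not be smooth, and the negative part of the potential may lie in the critical integrability class. The packing property cannot be omitted, even for smooth non-negative potentials on $\RR^3$. For smooth coefficients we also determine the limiting error in the supremum norm.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

To define the integrated density of states (IDS) of a disordered solid, one restricts its random Hamiltonian to a large region, counts the eigenvalues below an energy $\lambda$ and divides by the volume. Ergodicity makes these quotients converge to a non-random distribution function $N(\lambda)$; see \cite{PF} for the Euclidean theory. On coverings of compact manifolds with amenable deck group, this was proved by Adachi and Sunada \cite{AS} for periodic operators and by Peyerimhoff and Veseli\'c \cite{PV} for random potentials which are uniformly bounded together with sufficiently many derivatives. Lenz, Peyerimhoff and Veseli\'c \cite{LPV} extended the result to locally integrable potentials with a uniform lower bound, and to smooth random metrics subject to uniform bounds, including a lower bound on the Ricci curvature.

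These theorems give convergence only at the continuity points of $N$. The restriction matters, because on manifolds even the pure Laplacian can have a discontinuous IDS \cite{KOS,LPPV}. For discrete operators and for quantum graphs it has been removed, and there the convergence is even uniform in the energy \cite{LV,PSS}. The reason is that a boundary condition is then a perturbation whose rank is comparable to the size of the boundary. This fails for partial differential operators, for which the same circle of ideas yields $L^p$-convergence in the energy variable \cite{GLV}. For cubes in $\RR^d$, a fixed energy can be treated by superadditivity, as in the work of Kirsch and Martinelli \cite{KM}.

The aim of this article is to find out what happens at the jumps. The main results are Theorem \ref{main}, which gives convergence at all energies under a geometric condition on the exhaustion, and Theorem \ref{counter}, which shows that such a condition is needed. We work with the following class of operators. It contains those of \cite{PV} and \cite{LPV}.

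Let $(X,g)$ be a connected non-compact Riemannian manifold of dimension $d$ on which an amenable group $\Gamma$ acts freely, properly discontinuously and isometrically with compact quotient. We write $|D|$ for the $g$-volume of $D\subset X$, and fix a polyhedral fundamental domain $\FF$ whose translates partition $X$. Let $\{T_\gamma\}$ be an ergodic measure preserving action of $\Gamma$ on a probability space $(\Omega,\mathcal A,\PP)$. A jointly measurable function $f:\Omega\times X\to\RR$ is called \emph{compatible} if $f^{T_\gamma\omega}(x)=f^\omega(\gamma^{-1}x)$. Its \emph{mean} is $\MM(f)=|\FF|^{-1}\,\EE\int_\FF f$.

\begin{dfn}\label{setting}
An \emph{ergodic random family} $H^\omega=\Delta^\omega+V^\omega$ is given by
\begin{itemize}
\item jointly measurable metrics $g^\omega$ with $g^{T_\gamma\omega}=\gamma_*g^\omega$ and $C_0^{-1}g\le g^\omega\le C_0g$,
\item a compatible potential $V$ such that $V^\omega\in L^1_{\rm loc}(X)$ and the negative part satisfies
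\begin{equation}\label{moment}
\MM(V_-^p)<\infty\quad\text{for some $p>1$ with $p\ge d/2$.}
\end{equation}
\end{itemize}
\end{dfn}

Our Laplacians are non-negative. After discarding an invariant null set we have $V^\omega_-\in L^p_{\rm loc}(X)$ for all $\omega$. For a bounded open set $D$, the Dirichlet operator $H^\omega_D$ is defined by the closure of the form
\[ q^\omega(u)=\int\big(|\nabla u|_\omega^2+V^\omega|u|^2\big)\,d{\rm vol}_\omega,\qquad u\in C_0^\infty(D). \]
Let $\cN_D^\omega(\lambda)$ be the number of its eigenvalues strictly below $\lambda$, with multiplicities, and let $N^\omega_D=\cN^\omega_D/|D|$. (Dividing by ${\rm vol}_\omega(D)$, as in \cite{LPV}, multiplies all limits below by one constant.) For $d\ge3$ the exponent $d/2$ in (\ref{moment}) cannot be lowered, since a singularity $-c\,d(x,x_0)^{-2}$ with large $c$ makes the form unbounded below.

Let $H^\omega_k$ be the Friedrichs realization on $X$ of $\Delta^\omega+\max(V^\omega,-k)$. We define the IDS by the trace formula
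\[ N_k(\lambda)=\frac1{|\FF|}\,\EE\,\Tr\big(\chi_\FF\,\chi_{(-\infty,\lambda)}(H_k^\bullet)\,\chi_\FF\big),\qquad N(\lambda)=\lim_{k\to\infty}N_k(\lambda). \]
We will see that the limit is monotone and finite. Thus $N$ is left-continuous.

The result is easiest to state for groups of polynomial growth. We write $B_r(x)$ for open metric balls.

\begin{thm}\label{main0}
Let $\Gamma$ have polynomial growth, let $x_0\in X$, and let $\{H^\omega\}$ be an ergodic random family. Then, for almost all $\omega$,
\[ \lim_{r\to\infty}N^\omega_{B_r(x_0)}(\lambda)=N(\lambda)\quad\text{for \emph{every} }\lambda\in\RR. \]
The same holds for any open sets $D_r$ with $B_{r-h}(x_0)\subset D_r\subset B_{r+h}(x_0)$, where $h$ is fixed.
\end{thm}

The general statement uses two notions which are defined in Section \ref{sec2}. \emph{Admissible sequences} are a slight extension of those in \cite{PV}. For a \emph{packing sequence}, the essential requirement is that pairwise disjoint translates of $D_n$ can fill a proportion of $X$ which is bounded below independently of $n$.

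\begin{thm}\label{main}
Let $\{H^\omega\}$ be an ergodic random family.
\begin{itemize}
\item[a)] For every admissible sequence $\{D_n\}$ and almost all $\omega$,
\[ N(\lambda)\le\liminf_{n\to\infty}N^\omega_{D_n}(\lambda)\le\limsup_{n\to\infty}N^\omega_{D_n}(\lambda)\le N(\lambda+)\quad\text{for all }\lambda\in\RR. \]
\item[b)] For every admissible packing sequence $\{D_n\}$ and almost all $\omega$,
\begin{equation}\label{allen}
\lim_{n\to\infty}N^\omega_{D_n}(\lambda)=N(\lambda)\quad\text{for all }\lambda\in\RR.
\end{equation}
\item[c)] For every amenable $\Gamma$ there is an increasing admissible sequence, possibly depending on the family, for which {\rm(\ref{allen})} holds almost surely.
\end{itemize}
\end{thm}

The usual exhaustions are covered by b). For finite $I\subset\Gamma$ let $\Lambda(I)$ be the interior of $\overline{I\FF}$. We call $I$ a \emph{tile} if $\Gamma$ is a disjoint union of left translates of $I$.

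\begin{prp}\label{examples}
The following are admissible packing sequences:
\begin{itemize}
\item[a)] the balls $B_n(x_0)$, $n\in\NN$, if $\Gamma$ has polynomial growth,
\item[b)] the sets $\Lambda(I_n)$, if $\{I_n\}$ is a tempered F{\o}lner sequence of tiles.
\end{itemize}
\end{prp}

Sequences as in b) exist in all solvable groups and in all residually finite amenable groups \cite{We}.

In view of the discrete theory one would expect (\ref{allen}) for \emph{all} admissible sequences. This is false. Consider in Euclidean space the crosses
\[ D(w,L)=\{x\in(-L,L)^d\mid\min(|x_1|,|x_2|)<w\}. \]

\begin{thm}\label{counter}
Let $X=\RR^d$, $\Gamma=\ZZ^d$ and $d\ge3$. Let $w_1\le L_1\le w_2\le L_2\le\dots$ be positive integers tending to infinity. Then $D_n=D(w_n,L_n)$ is an increasing admissible sequence, and it is a packing sequence if $L_n/w_n$ is bounded. If $L_n/w_n$ is unbounded, then there are an ergodic random family $\Delta+V^\omega$, with the flat metric and smooth potentials $V^\omega\ge0$, and an energy $\lambda$ such that almost surely
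\[ \limsup_{n\to\infty}N^\omega_{D_n}(\lambda)>N(\lambda). \]
\end{thm}

So, for these sequences, the packing property is necessary and sufficient for (\ref{allen}) to hold for all families. If infinitely many of the $D_n$ are cubes, then $N^\omega_{D_n}(\lambda)$ almost surely has no limit at all. The corners play no role, since the inequality persists when each $D_n$ is enlarged within its $1$-neighbourhood. The potentials which we construct are not bounded above. We do not know whether there is a counterexample with bounded potentials; see Section \ref{disc}.

The last result shows that the uniform convergence known from graphs does not carry over to manifolds.

\begin{thm}\label{unif}
Assume that the metrics $g^\omega$ are smooth and the potentials $V^\omega$ are locally bounded. Let $\{D_n\}$ be an admissible sequence such that, for some $h>0$, the open $h$-neighbourhoods of the $D_n$ form a packing sequence. Then, for almost all $\omega$ and all $E\in\RR$,
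\[ \lim_{n\to\infty}\ \sup_{\lambda\le E}|N^\omega_{D_n}(\lambda)-N(\lambda)|=\max_{\lambda<E}\big(N(\lambda+)-N(\lambda)\big). \]
In particular, the convergence is locally uniform if and only if $N$ is continuous.
\end{thm}

\begin{exmp}
The following construction is in the spirit of \cite{KOS}. Equip $X=\RR^2\times S^2$ with the metric $dx^2+dy^2+d\vartheta^2+\sin^2\vartheta\,(d\varphi-2\pi x\,dy)^2$. The element $(j,k)\in\ZZ^2$ acts isometrically by $(x,y,\vartheta,\varphi)\mapsto(x+j,y+k,\vartheta,\varphi+2\pi jy)$, and $X$ is the universal covering of the compact quotient. We have $\Delta=-\partial_x^2-(\partial_y+2\pi x\partial_\varphi)^2+\Delta_{S^2}$, and
\[ e^{-\pi(x^2+y^2)/2-i\pi xy}\,e^{i\varphi}\sin\vartheta \]
is an $L^2$-eigenfunction with eigenvalue $2\pi+2$. Hence $N$ has a jump. Along balls the counting functions converge at every energy, but not locally uniformly.
\end{exmp}

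Theorems \ref{main0}, \ref{main} and \ref{unif} are proved in Section \ref{sec4}, and Theorem \ref{counter} in Section \ref{sec5}.

\section{Admissible sequences and a covering lemma}\label{sec2}

Let $\partial_hD=\{x\in X\mid d(x,\partial D)\le h\}$. As in \cite{PV}, a sequence of non-empty bounded open sets has \emph{property} {\bf(P)} if $|\partial_hD_n|/|D_n|\to0$ for all $h>0$. Non-empty finite sets $I_n\subset\Gamma$ form a \emph{F{\o}lner sequence} if $\#(I_n\triangle I_n\gamma)/\#I_n\to0$ for all $\gamma$. In this case $\{\Lambda(I_n)\}$ has property {\bf(P)} \cite[Lemma 2.4]{PV}. The sequence is \emph{tempered} if $\#\bigcup_{m<n}I_nI_m^{-1}\le C\,\#I_n$. Lindenstrauss \cite{Li} proved that every F{\o}lner sequence has a tempered subsequence, and that along tempered F{\o}lner sequences
\begin{equation}\label{lind}
\frac1{\#I_n}\sum_{\gamma\in I_n}F(T_\gamma^{-1}\omega)\longrightarrow\EE F\quad\text{almost surely, for all }F\in L^1(\Omega).
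\end{equation}

\begin{dfn}
A sequence $\{D_n\}$ with property {\bf(P)} is \emph{admissible} if $|D_n\triangle I_n\FF|/|D_n|\to0$ for some tempered F{\o}lner sequence $\{I_n\}$. If $V$ is not bounded below by a constant, we also require that
\begin{equation}\label{near}
D_n\subset I_nK\FF\quad\text{for all $n$, with a fixed finite set }K\subset\Gamma.
\end{equation}
\end{dfn}

\begin{lem}\label{erg}
Let $f$ be compatible with $\MM(|f|)<\infty$.
\begin{itemize}
\item[a)] If $\{D_n\}$ has property {\bf(P)}, then $|D_n|^{-1}\,\EE\int_{D_n}f\to\MM(f)$.
\item[b)] If $\{D_n\}$ is admissible, and $f$ is bounded or {\rm(\ref{near})} holds, then $|D_n|^{-1}\int_{D_n}f^\omega\to\MM(f)$ almost surely.
\end{itemize}
\end{lem}

\begin{proof}
The function $\EE f$ is periodic, and all translates of $\FF$ which meet both $D_n$ and its complement lie in $\partial_hD_n$ with $h=2\operatorname{diam}\FF$. This gives a). For bounded $f$, part b) follows from (\ref{lind}) with $F(\omega)=\int_\FF f^\omega$. In general write $f=f_1+f_2$ with $f_1$ bounded and $\MM(|f_2|)$ small. By (\ref{near}) and (\ref{lind}), applied to $\int_{K\FF}|f_2^\omega|$, the upper limit of $|D_n|^{-1}\int_{D_n}|f_2^\omega|$ is at most $\#K\cdot\MM(|f_2|)$.
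\end{proof}

\begin{dfn}\label{packing}
Non-empty bounded open sets $D_n$ form a \emph{packing sequence} if there is a constant $C_1$ such that, for every $n$,
\begin{itemize}
\item[(i)] at most $C_1|D_n|$ elements $\gamma$ satisfy $\gamma D_m\cap D_n\ne\emptyset$ for some $m<n$,
\item[(ii)] every finite $A\subset\Gamma$ has a subset $B$ with $\#A\le C_1|D_n|\,\#B$ such that the sets $\gamma D_n$, $\gamma\in B$, are pairwise disjoint.
\end{itemize}
\end{dfn}

\begin{rem}\label{tempel}
Condition (i) is a form of temperedness. Every sequence with property {\bf(P)} has a subsequence satisfying it. If (i) holds with $m\le n$ in place of $m<n$, then (ii) follows by choosing a maximal $B$ with disjoint translates.
\end{rem}

The next lemma is modelled on the covering arguments behind (\ref{lind}). Those arguments allow overlaps, whereas we need exact disjointness.

\begin{lem}[Covering Lemma]\label{cover}
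Let $\{D_n\}$ be a packing sequence, $A\subset\Gamma$ finite and $\nu:A\to\NN$. Then there is a set $B\subset A$ such that the sets $\gamma D_{\nu(\gamma)}$, $\gamma\in B$, are pairwise disjoint and have total volume at least $\#A/(2C_1)$.
\end{lem}

\begin{proof}
We run through the values $n$ of $\nu$ in decreasing order. Let $A_n$ consist of those $\gamma\in\nu^{-1}(n)$ for which $\gamma D_n$ misses all sets selected so far. Choose $B_n\subset A_n$ by (ii), and select the sets $\beta D_n$, $\beta\in B_n$. If $\gamma\in A$ lies in no $A_n$, then $\beta^{-1}\gamma D_{\nu(\gamma)}$ meets $D_n$ for some $n>\nu(\gamma)$ and some $\beta\in B_n$. Hence (i) gives
\[ \#A\le\sum_n\#A_n+\sum_nC_1|D_n|\,\#B_n\le2C_1\sum_n|D_n|\,\#B_n.\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
a) Write $B_r=B_r(x_0)$. By \cite{Gr,Ba}, $|B_r|$ is comparable to a fixed power of $r$ for $r\ge1$. So $X$ is a geodesic space with a doubling measure, and in such spaces
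\begin{equation}\label{annuli}
|B_{n+1}|/|B_n|\longrightarrow1,
\end{equation}
see \cite{Te}. This implies {\bf(P)}. Let $I_n=\{\gamma\mid\gamma\FF\cap B_n\neq\emptyset\}$. Then $B_n\subset I_n\FF$ and $I_n\gamma\FF\subset B_{n+c(\gamma)}$ for every $\gamma$. By (\ref{annuli}), $\{I_n\}$ is a F{\o}lner sequence and $|I_n\FF\setminus B_n|/|B_n|\to0$. Let $m\le n$. If $\gamma\in I_nI_m^{-1}$ or $\gamma B_m\cap B_n\ne\emptyset$, then $d(x_0,\gamma x_0)\le2n+c$. There are at most $C|B_n|$ such elements. So $\{I_n\}$ is tempered, and Remark \ref{tempel} gives the packing property.

b) Admissibility is clear. Condition (i) holds because $\gamma\Lambda(I_m)\cap\Lambda(I_n)\neq\emptyset$ implies $\gamma\in I_nI_m^{-1}$. For (ii) let $\Gamma=\bigsqcup_{z\in Z}zI_n$, and let $F$ run through a F{\o}lner sequence. Since $\#F=\sum_{\beta\in I_n}\#(F\beta^{-1}\cap Z)$, we have $\#(F\alpha\cap Z)/\#F\to1/\#I_n$ for each $\alpha\in\Gamma$. Now $\sum_{\gamma\in F}\#(\gamma A\cap Z)=\sum_{\alpha\in A}\#(F\alpha\cap Z)$. Therefore some $\gamma$ satisfies $\#(\gamma A\cap Z)\ge\#A/(2\#I_n)$, and we take $B=A\cap\gamma^{-1}Z$.
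\end{proof}

\section{Heat kernel estimates and local bounds}

By the min-max principle, $\cN^\omega_D(\lambda)$ is the largest dimension of a subspace of $C_0^\infty(D)$ on which $q^\omega-\lambda$ is negative definite. Hence it is left-continuous in $\lambda$, it satisfies $\cN^\omega_{\gamma D}=\cN_D^{T_\gamma^{-1}\omega}$, and it is \emph{superadditive}:
\begin{equation}\label{super}
\sum_i\cN^\omega_{E_i}(\lambda)\le\cN^\omega_D(\lambda)\quad\text{for pairwise disjoint open sets }E_i\subset D.
\end{equation}
Countably many test functions suffice in this description, and also in the variational formula for the resolvent. So all spectral quantities below are measurable in $\omega$.

Since $X/\Gamma$ is compact, the Sobolev inequality $\|u\|^2_{2p/(p-1)}\le C(\|\nabla u\|_2^2+\|u\|_2^2)$ holds on $X$, uniformly for all $g^\omega$. We use two of its consequences. First, if $V\ge-k$, then
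\begin{equation}\label{ultra}
\|e^{-tH^\omega_D}\|_{L^2\to L^\infty}\le C(t)\quad\text{for all $\omega$ and all open }D\subset X,
\end{equation}
see \cite[Section 2.4]{Da}. Second, the Cwikel--Lieb--Rozenblum inequality holds \cite{LS}: for $W\ge0$, a subspace of $C_0^\infty(D)$ on which $\int(|\nabla u|^2_\omega+(1-W)|u|^2)\,d{\rm vol}_\omega$ is negative definite has dimension at most $C_2\int_DW^p$.

The point of the following lemma is that it applies to arbitrary open sets.

\begin{lem}[Local bounds]\label{local}
The function $N$ is finite and left-continuous, and $N(-\infty)=0$. For $\lambda<\lambda'$ and $\eps>0$ there are constants $C,h$ and compatible functions $f_\pm$ with $\MM(|f_\pm|)<\infty$ such that, for all $\omega$ and all bounded open $D$,
\begin{align}
\cN^\omega_D(\lambda)&\le\int_Df_+^\omega+C|\partial_hD|,&\MM(f_+)&\le N(\lambda')+\eps,\label{upper}\\
\cN^\omega_D(\lambda')&\ge\int_Df_-^\omega-C|\partial_hD|,&\MM(f_-)&\ge N(\lambda)-\eps.\label{lower}
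\end{align}
The function $f_-$ is bounded. If $V$ is bounded below, then $f_+$ is bounded as well.
\end{lem}

Together with Lemma \ref{erg} a), this implies for every sequence with property {\bf(P)} that
\begin{equation}\label{mean}
N(\lambda)\le\liminf_n\EE N^\bullet_{D_n}(\lambda)\le\limsup_n\EE N^\bullet_{D_n}(\lambda)\le N(\lambda+).
\end{equation}

\begin{proof}
Assume first that $V\ge-k$, and read $N_k$ for $N$. We extend the Dirichlet semigroups by zero and put
\[ a^\omega_t(\gamma,D)=\|\chi_{\gamma\FF}\,e^{-tH^\omega_D/2}\|_{\rm HS}^2. \]
Then $\Tr e^{-tH_D^\omega}=\sum_\gamma a^\omega_t(\gamma,D)$, and $a^\omega_t(\gamma,D)\le C'(t)|\gamma\FF\cap D|$ by (\ref{ultra}). The heat kernels are non-negative and increase with $D$, so $a^\omega_t(\gamma,D)$ increases with $D$. Let $U_r$ be the open $r$-neighbourhood of $\FF$, and define bounded compatible functions by
\[ \rho^\omega_{t,r}(x)=a^\omega_t(\gamma,\gamma U_r)/|\FF|,\qquad\rho_t^\omega(x)=a^\omega_t(\gamma,X)/|\FF|\qquad\text{for }x\in\gamma\FF. \]
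We have $\MM(\rho_t)=\int e^{-ts}dN(s)$. As $C_0^\infty(X)$ is a form core, the semigroups on $U_r$ converge strongly to the one on $X$. The Hilbert--Schmidt norm is lower semicontinuous, so $\rho_{t,r}\uparrow\rho_t$ and $\MM(\rho_t-\rho_{t,r})\to0$ as $r\to\infty$.

If $\gamma\FF$ meets $D$, then either $\gamma U_r\subset D$, or $\gamma\FF\subset\partial_hD$ with $h=2\operatorname{diam}U_r$. Summation over $\gamma$ yields
\begin{equation}\label{heat}
\Big|\Tr e^{-tH^\omega_D}-\int_D\rho^\omega_t\Big|\le\int_D(\rho_t^\omega-\rho^\omega_{t,r})+C'(t)|\partial_hD|.
\end{equation}
Choose a continuous $F$ with $\chi_{(-\infty,\lambda)}\le F\le\chi_{(-\infty,\lambda')}$. Apply the Weierstrass theorem to $e^sF(s)$, regarded as a function of $e^{-s}\in[0,e^k]$. For each $\eps'>0$ this gives finite sums $F_\pm(s)=\sum_{t=1}^mc_t^\pm e^{-ts}$ with $F_-\le F\le F_+$ and $F_+-F_-\le\eps'e^{-s}$ on $[-k,\infty)$. By (\ref{heat}), the functions
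\[ f_\pm=\sum_tc_t^\pm\rho_t\pm\sum_t|c_t^\pm|(\rho_t-\rho_{t,r}) \]
satisfy (\ref{upper}) and (\ref{lower}) if $\eps'$ is small and then $r$ is large.

Now let $V$ be general, and let $q_k$ be the form with potential $V_k=\max(V,-k)$. We already know (\ref{mean}) for each $V_k$. It shows that $N_k$ increases with $k$ and, by the Cwikel--Lieb--Rozenblum inequality, that $N_k(\lambda)\le C_2\,\MM((V_-+\lambda+1)_+^p)$. This proves the first sentence of the lemma. Since $V\le V_k$, the bound (\ref{lower}) follows from the one for $V_k$ with $k$ large.

For (\ref{upper}) let $\lambda<\mu<\lambda'$, $0<s<1$ and $R=(\mu-\lambda)/s-\mu$. Then
\[ q-\lambda=(1-s)(q_k-\mu)+s\big(q_k-(V_k-V)/s+R\big). \]
The negative index of a sum of forms is at most the sum of the indices. Hence $\cN_D^\omega(\lambda)$ is at most the counting function of $V_k$ at $\mu$ plus $C_2\int_D(W^\omega)^p$, where
\[ W=(V_-+1-R)_++(V_k-V)/s. \]
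By (\ref{moment}), $\MM(W^p)$ is arbitrarily small if $s$ is small and then $k$ is large. It remains to apply (\ref{upper}) for $V_k$ to the pair $\mu<\lambda'$, and to add $C_2W^p$ to the resulting function.
\end{proof}

\section{Proof of the main theorem}\label{sec4}

The proof of part b) follows the strategy of the superadditive ergodic theorem of Akcoglu and Krengel \cite{AK}, which was applied to the IDS in \cite{KM}. Theorems of that type for certain amenable groups are proved in \cite{DGZ}. Here the Covering Lemma selects disjoint regions with too many eigenvalues, and Lemma \ref{local} controls the irregular set which is left over.

\begin{proof}[Proof of Theorem \ref{main}]
a) Apply Lemma \ref{erg} b) to the functions $f_\pm$ for all rational $\lambda<\lambda'$ and $\eps>0$. The claim follows by monotonicity in the energy and left-continuity of $N$.

b) Since $N$ has only countably many jumps, it suffices by a) to prove the upper bound for one fixed $\lambda$. Suppose that there are $\beta,\delta>0$ with
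\begin{equation}\label{suppose}
\PP\Big(\limsup_nN^\bullet_{D_n}(\lambda)>N(\lambda)+2\delta\Big)>\beta.
\end{equation}
Let $\eps>0$. By (\ref{lower}) and left-continuity, there are $\lambda_1<\lambda$, a bounded compatible $f$ with $\MM(f)=N(\lambda)-\eps$, and constants $h$ and $C\ge\|f\|_\infty$ such that
\begin{equation}\label{minor}
\cN_D^\omega(\lambda_1)\ge\int_Df^\omega-C|\partial_hD|\quad\text{for all $\omega$ and }D.
\end{equation}
Choose $n_0$ with $2C|\partial_hD_n|\le\delta|D_n|$ for all $n\ge n_0$. By (\ref{suppose}), Lemma \ref{erg} b) and left-continuity of the counting functions, there are $n_1$ and $\mu\in(\lambda_1,\lambda)$ such that the event
\[ \mathcal B=\Big\{\omega\ \Big|\ \cN^\omega_{D_n}(\mu)>\int_{D_n}f^\omega+2\delta|D_n|\text{ for some }n\in[n_0,n_1]\Big\} \]
has probability at least $\beta$.

Let $G=D_j$ with $j$ large. Let $A(\omega)$ be the set of all $\gamma$ such that $T_\gamma^{-1}\omega\in\mathcal B$ and $\gamma D_n\subset G$ for all $n\le n_1$. Property {\bf(P)} gives $\liminf_j\EE(\#A)/|G|\ge\beta/|\FF|$. The Covering Lemma provides, for each $\omega$, disjoint translates $E_i\subset G$ of sets $D_n$, $n_0\le n\le n_1$, with
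\[ \cN^\omega_{E_i}(\mu)>\int_{E_i}f^\omega+2\delta|E_i|,\qquad\sum_i|E_i|\ge\frac{\#A(\omega)}{2C_1}. \]
Let $R=G\setminus\bigcup_i\overline{E_i}$. Then $\partial_hR\subset\partial_hG\cup\bigcup_i\partial_hE_i$, and every point of $G$ lies in $R$, in some $E_i$ or in some $\partial E_i$. From (\ref{super}) and (\ref{minor}), applied to $R$, we obtain
\begin{align*}
\cN^\omega_G(\mu)&\ge\int_Gf^\omega-C|\partial_hG|+\sum_i\big(2\delta|E_i|-2C|\partial_hE_i|\big)\\
&\ge\int_Gf^\omega-C|\partial_hG|+\frac{\delta\,\#A(\omega)}{2C_1}.
\end{align*}
Take expectations, divide by $|G|$ and let $j\to\infty$. Since $N(\mu+)\le N(\lambda)$, (\ref{mean}) yields
\[ N(\lambda)\ge N(\lambda)-\eps+\frac{\beta\delta}{2C_1|\FF|}. \]
The last term does not depend on $\eps$, so this is a contradiction for small $\eps$.

c) Let $\lambda_1,\lambda_2,\dots$ be a sequence containing all jumps of $N$. Call a non-empty finite set $S\subset\Gamma$ \emph{$(K,\eps)$-invariant} if $\#(SK\triangle S)<\eps\,\#S$. As (\ref{mean}) holds along all F{\o}lner sequences, there are finite sets $K_j\uparrow\Gamma$ and numbers $\eps_j\downarrow0$ such that every $(K_j,\eps_j)$-invariant $S$ satisfies
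\begin{equation}\label{shape}
\EE N^\bullet_{\Lambda(S)}(\lambda_i)\ge N(\lambda_i)-j^{-2}\quad\text{for }i\le j.
\end{equation}
By the tiling theorem of Downarowicz, Huczek and Zhang \cite{DHZ}, $\Gamma$ is a disjoint union of left translates of finitely many $(K_j,\eps_j)$-invariant sets $S$. Along a sequence $\{G_n\}$ with property {\bf(P)}, the corresponding translates of the $\Lambda(S)$ inside $G_n$ fill it up to volume $o(|G_n|)$. So (\ref{super}) and (\ref{mean}) give
\[ \min_S\sum_{i\le j}\EE N^\bullet_{\Lambda(S)}(\lambda_i-s)\le\sum_{i\le j}N(\lambda_i)\quad\text{for all }s>0. \]
There are only finitely many $S$, so by monotone convergence one of them, say $S_j$, satisfies this with $s=0$. With (\ref{shape}) we get $\EE N^\bullet_{\Lambda(S_j)}(\lambda_i)\le N(\lambda_i)+1/j$ for $i\le j$.

Left translations of $S_j$ do not change these expectations. After translating and passing to a subsequence, the F{\o}lner sequence $\{S_j\}$ is increasing and tempered. By a), the non-negative random variables $N^\bullet_{\Lambda(S_j)}(\lambda_i)$ have lower limit at least $N(\lambda_i)$. With the bound on their expectations, this implies convergence to $N(\lambda_i)$ in $L^1(\Omega)$. A diagonal subsequence converges almost surely for all $i$. All other energies are covered by a).
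\end{proof}

\begin{proof}[Proof of Theorem \ref{main0}]
For balls of integer radius this follows from Theorem \ref{main} b) and Proposition \ref{examples} a). The general case follows from monotonicity of $\cN^\omega_D$ in $D$ and from (\ref{annuli}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
Let $D'$ be the open $h$-neighbourhood of $D$. We claim that $\cN^\omega_D(\lambda+)\le\cN^\omega_{D'}(\lambda)$. Otherwise some $u\ne0$ in the form domain of $H^\omega_D$ with $q^\omega(u)\le\lambda\|u\|^2$ is orthogonal to all eigenfunctions of $H_{D'}^\omega$ with eigenvalue below $\lambda$. Then $H^\omega_{D'}u=\lambda u$. Since $u$ has compact support in $D'$, it solves this equation on all of $X$. This contradicts unique continuation \cite{Ar}.

The sequence $\{D'_n\}$ is admissible and $|D_n'|/|D_n|\to1$. By Theorem \ref{main} a) for $\{D_n\}$ and b) for $\{D'_n\}$, almost surely both $N^\omega_{D_n}(\lambda)$ and $N^\omega_{D_n}(\lambda+)$ converge to $N(\lambda)$ for all $\lambda$. Let $\alpha$ be the largest jump of $N$ below $E$. The second convergence shows that the lower limit of the supremum is at least $\alpha$. Conversely, choose $\lambda_0<\dots<\lambda_m=E$ with $N(\lambda_0)<\eps$ and $N(\lambda_{i+1})-N(\lambda_i)<\alpha+\eps$. Convergence at these points and monotonicity show that the upper limit is at most $\alpha+\eps$.
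\end{proof}

\section{A counterexample}\label{sec5}

In this section $X=\RR^d$ with $d\ge3$, all functions are real, and $\lambda=1+4\pi^2d$.

We construct potentials on larger and larger cubes for which $\lambda$ is a Dirichlet eigenvalue whose multiplicity is close to the volume, with few eigenvalues below it. Each cube is assembled from $J^d$ copies of the previous one, coupled weakly through thin wires. The rank of the coupling is only about $1/J$ times the total multiplicity, so the IDS hardly changes. On the other hand, every cross of copies contains essentially all negative directions of the coupling, although it fills only about $2/J$ of the volume.

The use of stable multiple eigenvalues, and the imitation of a weighted graph by a differential operator, go back to Colin de Verdi\`ere \cite{CdV1,CdV2}. A finite-dimensional space $E\subset L^2(O)$, where $O$ is open, is called \emph{stable} if every symmetric bilinear form on $E$ can be written as $\int W\varphi\varphi'$ with $W\in C_0^\infty(O)$. This is his strong Arnold hypothesis, and the next lemma is a version of his perturbation argument. We use Brouwer's theorem in the following form: a continuous map on a closed ball of radius $\rho$ which moves no point by more than $\rho$ has the centre in its image.

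\begin{lem}\label{stab}
Let $O\subset U$ be open. Let $A$ and $A_j$ be non-negative selfadjoint operators with compact resolvents in $L^2(O)$ and $L^2(U)$, respectively, such that $(A_j+1)^{-1}\to(A+1)^{-1}\oplus0$ in norm. Assume that $E=\ker(A-\lambda)$ is stable. Then there are $W_j\to0$ in a fixed finite-dimensional subspace of $C_0^\infty(O)$ such that, for large $j$, the space $\ker(A_j+W_j-\lambda)$ is stable and has the same dimension as $E$, and $A_j+W_j$ has as many eigenvalues below $\lambda$ as $A$.
\end{lem}

\begin{proof}
Identify the symmetric forms on $E$ with a subspace $\cW\subset C_0^\infty(O)$. Choose a compact interval $I$ around $\lambda$ containing no other eigenvalue of $A$. Let $\Pi_j(W)$ and $\Pi(W)$ be the spectral projections of $A_j+W$ and $A+W$ for $I$. For small $W\in\cW$ and large $j$ they are close in norm to the projection onto $E$, and the number of eigenvalues to the left of $I$ is that of $A$. The forms $\Phi_j(W)=\langle(A_j+W-\lambda)\Pi_j(W)\varphi,\varphi'\rangle$ on $E$ depend continuously on $W$. They converge uniformly to $\langle\Pi(W)\varphi,W\varphi'\rangle=\int W\varphi\varphi'+O(\|W\|^2)$. By Brouwer's theorem, $\Phi_j$ has zeros $W_j\to0$. Then all eigenvalues of $A_j+W_j$ in $I$ equal $\lambda$. The eigenspaces converge to $E$, so they are stable for large $j$.
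\end{proof}

A \emph{cell} $(U,V)$ consists of an open cube $U$ and a strictly positive $V\in C^\infty(\overline U)$ such that $\lambda$ is a Dirichlet eigenvalue of $\Delta+V$ on $U$ with stable eigenspace. Its \emph{multiplicity} is the dimension of this space, and its \emph{index} is the number of eigenvalues below $\lambda$.

\begin{prp}[Gluing]\label{glue}
Let $(U,V)$ be a cell with $U=(\beta,\ell-\beta)^d$, $\beta>0$, multiplicity $m$ and index $\nu$. Let $J\ge4$ be even, $K\subset U$ a closed cube, $k\ge0$ an integer and $\eps>0$. Then there is a cell $(U',V')$ with $U'=(\beta/2,J\ell-\beta/2)^d$ and the following properties:
\begin{itemize}
\item[a)] $\|V'(\cdot+\ell a)-V\|_{C^k(K)}<\eps$ for all $a\in\{0,\dots,J-1\}^d$.
\item[b)] Its multiplicity $m'$ and its index $\nu'$ satisfy
\[ J^dm-2J^{d-1}m\le m'\le J^dm,\qquad\nu'\le J^d\nu+2J^{d-1}m. \]
\item[c)] Let $Y_i^r=\{x\in U'\mid i\ell<x_r<(i+1)\ell\}$. For all $0\le i,j<J$, the operator $\Delta+V'$ has at least $J^{d-1}m/2$ Dirichlet eigenvalues below $\lambda$ on $Y^1_i\cup Y^2_j$.
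\end{itemize}
\end{prp}

\begin{proof}
\emph{Step 1. The coupling matrix.} An eigenfunction $\varphi$ for $\lambda$ is smooth up to the open faces of $U$. Let $\dot\varphi$ be its inner normal derivative. By unique continuation, $\dot\varphi$ vanishes on a face only if $\varphi=0$. So there are points $p_1,\dots,p_m$ in an open face and a basis $\varphi_1,\dots,\varphi_m$ of the eigenspace with $\dot\varphi_s(p_{s'})=\delta_{ss'}$.

Let $U_a=U+\ell a$. For $v=(a,s)$ let $p_v$ and $\varphi_v$ be the translates of $p_s$ and $\varphi_s$, the latter extended by zero. Let $\cE$ be the span of all $\varphi_v$, and let $|\varphi|$ be the Euclidean norm of the coordinates of $\varphi\in\cE$. We identify symmetric forms on $\cE$ with matrices. The \emph{diagonal part} of a matrix consists of the entries whose two indices belong to the same cube, and the \emph{off-diagonal part} of the other entries. An \emph{edge} is a pair $e=\{v,v'\}$ of indices from different cubes. Let $B^0_e$ be the matrix with entries $1$ at $(v,v')$ and $(v',v)$ and $0$ elsewhere.

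We give each cube a type, a layer $Y(a)$ and a colour:
\[ \begin{array}{llll}
a_3\text{ even:}&\text{type 1},&Y(a)=Y^1_{a_1},&\text{colour }(a_2,\lfloor a_3/2\rfloor,a_4,\dots,a_d),\\[2pt]
a_3\text{ odd:}&\text{type 2},&Y(a)=Y^2_{a_2},&\text{colour }(a_1,\lfloor a_3/2\rfloor,a_4,\dots,a_d).
\end{array} \]
There are $J^{d-1}/2$ colours. A \emph{main edge} is a pair $\{(a,s),(a',s)\}$ where $a$ and $a'$ have the same colour and different types. Let $G$ be the sum of the $B^0_e$ over all main edges. It is the adjacency matrix of $J^{d-1}m/2$ disjoint complete bipartite graphs, so
\begin{equation}\label{rank}
\operatorname{rank}G=J^{d-1}m.
\end{equation}
Given $i$ and $j$, each of these graphs has exactly one edge $\{v,v'\}$ whose cubes have the layers $Y^1_i$ and $Y^2_j$. The corresponding functions $\varphi_v+\varphi_{v'}$ span a space $\cE_{ij}$ with
\begin{equation}\label{Eij}
\dim\cE_{ij}=J^{d-1}m/2,\qquad G(\varphi,\varphi)=|\varphi|^2\quad\text{for }\varphi\in\cE_{ij}.
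\end{equation}

\emph{Step 2. Wires.} Let $e=\{v,v'\}$ be an edge with cubes $U_a$ and $U_{a'}$. A \emph{wire} for $e$ is a thin open tube $Z$ with $\overline Z\subset U'$ around a smooth embedded arc from $\partial U_a$ to $\partial U_{a'}$. The arc is straight and perpendicular to the faces near its ends, and $\overline Z$ meets the closed cubes only in the closures of two small flat discs $\Sigma^v$ and $\Sigma^{v'}$ near $p_v$ and $p_{v'}$. We take them so near that $|\dot\varphi|\le2|\varphi|$ on both. A wire carries the following data:
\begin{itemize}
\item a bounded function $P\ge0$ on $Z$ which vanishes near the ends,
\item a \emph{profile} $0\le\sigma\in C_0^\infty(\Sigma^v\cup\Sigma^{v'})$, not identically zero on either disc,
\item a smooth cut-off function $\chi^v$ on $\overline Z$, equal to $1$ near $\overline{\Sigma^v}$ and supported in $Y(a)$, and likewise $\chi^{v'}$ supported in $Y(a')$.
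\end{itemize}
Let $q_Z(u)=\int_Z(|\nabla u|^2+Pu^2)$. For smooth $f$ on $\Sigma^v$, let $\Psi^vf\in H^1(Z)$ solve $(\Delta+P)u=0$ with boundary values $\sigma f$ on $\Sigma^v$ and $0$ elsewhere. Define the \emph{conductance} and the \emph{leak} of the wire by
\[ \kappa(Z)=-q_Z(\Psi^v1,\Psi^{v'}1),\qquad\lk(Z)=\int_Z\Big(|\nabla\chi^v|^2(\Psi^v1)^2+|\nabla\chi^{v'}|^2(\Psi^{v'}1)^2\Big). \]
Both are multiplied by $x$ if $\sigma$ is multiplied by $\sqrt x$.

By Green's formula, $b(f,f')=-q_Z(\Psi^vf,\Psi^{v'}f')$ is the integral over $\Sigma^{v'}$ of $\sigma f'$ times the derivative of $\Psi^vf$ in the direction into $Z$. By the maximum principle and Hopf's lemma, $b$ is non-negative on non-negative functions and $\kappa(Z)=b(1,1)>0$. Consequently $|b(f,f')|\le\kappa(Z)\sup|f|\sup|f'|$.

For $\varphi\in\cE$ put $\psi_\varphi=\Psi^v\dot\varphi+\Psi^{v'}\dot\varphi$ on $Z$. Write the off-diagonal part of the matrix $q_Z(\psi_\varphi,\psi_{\varphi'})$ as $-\kappa(Z)B_Z$. Comparing $\dot\varphi$ with the constants $\dot\varphi(p_v)$ and $\dot\varphi(p_{v'})$, we see that
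\begin{equation}\label{close}
B_Z\to B_e^0\quad\text{as the discs shrink to $p_v$ and }p_{v'},
\end{equation}
uniformly in all other data. For the same reason, if $0\le W\in C_0^\infty(Z)$ is not zero, then the off-diagonal part of $\int W\psi_\varphi\psi_{\varphi'}$ is a positive multiple of a matrix $B'_Z$ which satisfies (\ref{close}). Neither $B_Z$ nor $B'_Z$ changes when $\sigma$ is rescaled.

Let $r_Z\varphi=(1-\chi^v)\Psi^v\dot\varphi+(1-\chi^{v'})\Psi^{v'}\dot\varphi\in H_0^1(Z)$. Testing the equation for $u=\Psi^v\dot\varphi$ with $(1-\chi^v)^2u$ gives $q_Z((1-\chi^v)u)=\int|\nabla\chi^v|^2u^2$. Moreover $|u|\le2|\varphi|\,\Psi^v1$. Hence
\begin{equation}\label{leak}
q_Z(r_Z\varphi)\le8\lk(Z)\,|\varphi|^2.
\end{equation}

For a main edge, the layers $Y(a)$ and $Y(a')$ intersect. We then consider wires which first run in $Y(a)$, then contain a straight piece $[0,6t]\times B$ in $Y(a)\cap Y(a')$, and then run in $Y(a')$. Here $B$ is a $(d-1)$-dimensional ball. We claim that, with the tube and the profile fixed,
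\begin{equation}\label{ratio}
\lk(Z)/\kappa(Z)\ \text{ can be made arbitrarily small.}
\end{equation}
Let $y\in[0,6t]$ be the longitudinal coordinate. Put $P=\mu^2$ for $t<y<5t$ and $P=0$ elsewhere. Let $\chi^v$ drop from $1$ to $0$ in $5t<y<6t$, and choose $\chi^{v'}$ symmetrically. The function $\cosh(\mu(5t-y))$ on $t\le y\le5t$, continued by constants on both sides, is a supersolution. So $\Psi^v1\le Ce^{-4\mu t}$ beyond $y=5t$. By symmetry, $\lk(Z)\le Ce^{-8\mu t}$.

For a lower bound let $B'$ be a smaller concentric ball, with Dirichlet ground state $e_0>0$ and ground state energy $\lambda_0$. Comparison with the harmonic function which has the same data on $\Sigma^v$ and vanishes at $y=t$ gives $\Psi^v1\ge c\,e_0$ on $\{0\}\times B'$, with $c>0$ independent of $\mu$. On $(0,6t)\times B'$ we have the subsolution $c\,e_0\sinh(\tau(6t-y))/\sinh(6\tau t)$, where $\tau^2=\mu^2+\lambda_0$. So $\Psi^v1\ge c'e^{-6\mu t}$ at the point of the axis with $y=11t/2$. Beyond $y=5t$ the function $\Psi^v1$ is positive and harmonic. Harnack's inequality and Hopf's barrier now give $\kappa(Z)\ge c''e^{-6\mu t}$. Letting $\mu\to\infty$ proves (\ref{ratio}).

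\emph{Step 3. Choice of the wires.} Each layer remains connected when the closed cubes are removed. So for every main edge we can fix an arc from $p_v$ to $p_{v'}$ of the shape just described. As $d\ge3$, arcs can be made disjoint by small perturbations.

First choose for \emph{every} edge $e$ an \emph{auxiliary wire} $Z_e$ with $P=0$ and conductance $1$, and a non-zero function $0\le W_e\in C_0^\infty(Z_e)$. We take the closures of these wires disjoint from each other and from the fixed arcs. By (\ref{close}) we may assume that $\{B_{Z_e}\}$ and $\{B'_{Z_e}\}$ are both bases of the off-diagonal matrices, and that all coordinates of $\sum_eB_e^0$ in the first basis lie in $(1/2,2)$. Next fix $\theta>0$ with $24\,\theta\sum_e\lk(Z_e)\le1/4$.

Finally, perturb and thicken the fixed arcs to \emph{main wires}, so that all wires have disjoint closures. By (\ref{ratio}) we can give the main wires conductance $1$ and total leak at most $1/32$. By (\ref{close}) we can place their ends so that the equation
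\begin{equation}\label{xstar}
\sum_ex_eB_{Z_e}+\sum_{Z\text{ main}}B_Z=G+\theta\sum_eB_e^0
\end{equation}
has a solution with all $x_e\in(0,3\theta)$. From now on the numbers $x_e\in(0,3\theta)$ are parameters, and the profile of $Z_e$ is multiplied by $\sqrt{x_e}$. By (\ref{leak}),
\begin{equation}\label{total}
\sum_Zq_Z(r_Z\varphi)\le\tfrac12|\varphi|^2.
\end{equation}
Let $\mathbf 1$ be the matrix all of whose entries are $1$, and put
\[ S_*=-G-\theta\mathbf 1. \]
By (\ref{rank}) and (\ref{Eij}), $S_*$ has rank at most $2J^{d-1}m$, and $S_*(\varphi,\varphi)\le-|\varphi|^2$ on each $\cE_{ij}$.

\emph{Step 4. Weak coupling.} Let $\Sigma$ be the union of all end discs, and let $O$ be the Lipschitz domain formed by the cubes, the wires and $\Sigma$. Let $q$ be the form on $H^1_0(O)$ given by $q_Z$ on the wires and by the translates of $\int(|\nabla u|^2+(V-\lambda)u^2)$ on the cubes. Let $\cD_0=H_0^1(O\setminus\Sigma)$. The restriction of $q$ to $\cD_0$ has kernel $\cE$ and negative index $J^d\nu$. Green's formula gives
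\begin{equation}\label{green}
q(\varphi,z)=-\int_\Sigma\dot\varphi z\qquad\text{for }\varphi\in\cE,\ z\in H_0^1(O).
\end{equation}
By stability there is a subspace $\cW\subset C_0^\infty(\bigcup_aU_a)$ which $W\mapsto\int W\varphi\varphi'$ maps bijectively onto the matrices with vanishing off-diagonal part. Define $W_1\in\cW$ by $\int W_1\varphi\varphi'=\int_\Sigma\sigma\dot\varphi\dot\varphi'$, and let $W_2\in\cW$ be a further parameter. For small $\eta>0$ consider the closed form
\[ q_\eta(u)=q(u)+\int(\eta W_1+\eta^2W_2)u^2+\frac1\eta\int_\Sigma\frac{u^2}\sigma. \]
Its domain $\cD$ consists of all $u\in H_0^1(O)$ for which the last integral is finite. In particular, $u=0$ on $\Sigma\cap\{\sigma=0\}$. Put $\|u\|_\eta^2=\|u\|_{H^1}^2+\eta^{-1}\int_\Sigma u^2/\sigma$, and let $\cD^\perp$ be the $L^2$-orthogonal complement of $\cE$ in $\cD$.

For $\varphi\in\cE$ there is a unique $\psi_\varphi\in\cD^\perp$ with trace $\sigma\dot\varphi$ on $\Sigma$ such that the functional
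\[ F_\varphi(z)=q(\psi_\varphi,z)+\int W_1\varphi z \]
vanishes on $\cD_0$. Indeed, by (\ref{green}), the solvability condition in the Fredholm alternative is exactly the definition of $W_1$. On the wires, $\psi_\varphi$ is the function of Step 2. If $\varphi$ lives on one cube, then $\psi_\varphi$ vanishes on all other cubes. Put $u_\varphi=\varphi+\eta\psi_\varphi$. In $q_\eta(u_\varphi,z)$ the integral over $\Sigma$ cancels against (\ref{green}), so that for $z\in\cD$
\begin{equation}\label{quasi}
q_\eta(u_\varphi,z)=\eta F_\varphi(z)+\eta^2\int(W_1\psi_\varphi+W_2\varphi+\eta W_2\psi_\varphi)z.
\end{equation}
Since $F_\varphi$ vanishes on $\cE$, this gives $q_\eta(u_\varphi,u_{\varphi'})=\eta^2S(\varphi,\varphi')+O(\eta^3)$ with
\[ S(\varphi,\varphi')=q(\psi_\varphi,\psi_{\varphi'})+\int W_1(\varphi\psi_{\varphi'}+\psi_\varphi\varphi')+\int W_2\varphi\varphi'. \]
The off-diagonal part of $S$ is minus the left side of (\ref{xstar}). The diagonal part is $\int W_2\varphi\varphi'$ plus a continuous function of $x=(x_e)$. Hence $(x,W_2)\mapsto S$ is a homeomorphism onto an open set of symmetric matrices which contains $S_*$. We restrict the parameters to the preimage of a small closed ball around $S_*$. All estimates below are uniform on this compact set.

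If $\eta_n\to0$ and $\|z_n\|_{\eta_n}$ is bounded, then a subsequence of $z_n$ converges to an element of $\cD_0$, weakly in $H^1$ and strongly in $L^2$. This has two consequences. First, the norm of $F_\varphi$ dual to $\|\cdot\|_\eta$ tends to $0$. So by (\ref{quasi}) the dual norm of $q_\eta(u_\varphi,\cdot)$ is $o(\eta)$. Second, by the min-max principle, the eigenvalues of $q_\eta$ on $\cD^\perp$ converge to those of $q$ on $\cD_0\cap\cD^\perp$. For small $\eta$ they therefore stay away from $0$, and exactly $J^d\nu$ of them are negative. As $\|u\|_\eta^2$ is uniformly comparable to $q_\eta(u)+C\|u\|_2^2$, the form $q_\eta$ defines an isomorphism of $(\cD^\perp,\|\cdot\|_\eta)$ onto its dual with uniformly bounded inverse.

It follows that there is a unique $h_\varphi\in\varphi+\cD^\perp$ which is $q_\eta$-orthogonal to $\cD^\perp$, and that
\begin{equation}\label{schur}
\|h_\varphi-u_\varphi\|_\eta=o(\eta),\qquad S_\eta(\varphi,\varphi'):=\eta^{-2}q_\eta(h_\varphi,h_{\varphi'})=S(\varphi,\varphi')+o(1).
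\end{equation}

\emph{Step 5. Tuning.} The matrix $S_\eta$ depends continuously on the parameters. By (\ref{schur}) and Brouwer's theorem, for every small $\eta$ we can choose them so that $S_\eta=S_*$ exactly. The space $\cD$ is the $q_\eta$-orthogonal direct sum of $\cD^\perp$ and $\{h_\varphi\mid\varphi\in\cE\}$. Hence $q_\eta$ has kernel $\{h_\varphi\mid\varphi\in\ker S_*\}$, and its negative index is at most $J^d\nu+\operatorname{rank}S_*$. These are the bounds in b).

The kernel is stable for small $\eta$. Indeed, for $W\in\cW$ the matrices $\int Wh_\varphi h_{\varphi'}$ tend to $\int W\varphi\varphi'$, and these limits exhaust the matrices with vanishing off-diagonal part. Moreover, (\ref{schur}) gives $\eta^{-2}\int W_eh_\varphi h_{\varphi'}=\int W_e\psi_\varphi\psi_{\varphi'}+o(1)$. The off-diagonal parts of the last integrals are multiples of the basis elements $B'_{Z_e}$, with factors bounded away from $0$. So the space of all $h_\varphi$ is stable, and hence so is every subspace.

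Now let $\tilde u_\varphi=u_\varphi-\eta\sum_Zr_Z\varphi$. If $\varphi$ lives on $U_a$, then $\tilde u_\varphi$ has compact support in $Y(a)$. So for $\varphi\in\cE_{ij}$ it has compact support in $Y^1_i\cup Y^2_j$. By (\ref{quasi}), $u_\varphi$ is $q_\eta$-orthogonal to all $r_Z\varphi$. Using (\ref{total}) we obtain
\begin{equation}\label{negative}
q_\eta(\tilde u_\varphi)=q_\eta(u_\varphi)+\eta^2\sum_Zq_Z(r_Z\varphi)\le-\big(\tfrac12-o(1)\big)\eta^2|\varphi|^2\quad\text{for }\varphi\in\cE_{ij}.
\end{equation}

\emph{Step 6. Smoothing.} Let $\tilde V$ be the translate of $V$ plus $\eta W_1+\eta^2W_2$ on each cube, and $\lambda+P$ on the wires. Fix $\eta$ so small that the kernel of $q_\eta$ is stable, the form in (\ref{negative}) is negative definite, $\inf\tilde V>0$, and $\|\eta W_1+\eta^2W_2\|_{C^k}<\eps/2$. Let $A$ be the operator of $q_\eta+\lambda$ in $L^2(O)$. Consider the measures
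\[ \mu_n=\big(\tilde V\chi_O+n\chi_{\RR^d\setminus O}\big)\,dx+\min\big(n,(\eta\sigma)^{-1}\big)\,dS_\Sigma, \]
where $dS_\Sigma$ is the surface measure of $\Sigma$. The forms $\int|\nabla u|^2+\int u^2d\mu_n$ on $H_0^1(U')$ increase to $q_\eta+\lambda$ with domain $\cD$. By the monotone convergence theorem for forms \cite{Si}, their resolvents at $-1$ decrease strongly to $(A+1)^{-1}\oplus0$. They are dominated by a compact operator, so the convergence is in norm.

Choose $\zeta\in C_0^\infty(\bigcup_aU_a)$ with $0\le\zeta\le1$ and $\zeta=1$ near the translates of $K$. Let $V_n=\zeta\tilde V+(1-\zeta)(\mu_n*\rho_n)$, where $\rho_n\ge0$ is a mollifier. These functions are smooth and have a common positive lower bound. If the support of $\rho_n$ is small enough, then
\[ \Big|\int V_nu^2-\int u^2d\mu_n\Big|\le\frac1n\|u\|^2_{H^1}\qquad\text{for }u\in H_0^1(U'). \]
For the absolutely continuous part this follows from convergence in $L^{d/2}(U')$. For the surface part it follows from the trace estimate $\|u(\cdot+\xi)-u\|_{L^2(\Sigma)}\le C|\xi|^{1/2}\|u\|_{H^1}$. So Lemma \ref{stab} applies to the Dirichlet operators $\Delta+V_n$ on $U'$, and it yields corrections $W'_n\to0$. For large $n$, the potential $V'=V_n+W'_n$ defines a cell satisfying a) and b). On the fixed finite-dimensional space of all $\tilde u_\varphi$, the form of $\Delta+V'-\lambda$ is at most $q_\eta+o(1)$ as $n\to\infty$. Thus c) follows from (\ref{Eij}) and (\ref{negative}).
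\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The sets $D_n$ are increasing and have the form $\Lambda(I_n)$, where $\FF$ is the unit cube. We have
\[ 2^dw_nL_n^{d-1}\le|D_n|\le2^{d+1}w_nL_n^{d-1},\qquad|\partial_hD_n|\le C(h)L_n^{d-1}. \]
Moreover $D_n-D_m\subset2D_n$ for $m<n$, because $L_m\le w_n$. So the sequence is admissible. If $L_n/w_n$ is bounded, Remark \ref{tempel} gives the packing property.

Let $L_n/w_n$ be unbounded and put $\delta=2^{-2d-4}$. Given indices $n_1<n_2<\dots$, let $\ell_0=1$, and let $\ell_{2k-1}$ and $\ell_{2k}$ be the largest powers of two not exceeding $w_{n_k}$ and $L_{n_k}$, respectively. We choose the indices so that the ratios $J_k=\ell_{k+1}/\ell_k$ satisfy $\sum_{k\ge0}2/J_k\le\delta$.

We construct cells $(U_k,V_k)$ with $U_k=(2^{-k-2},\ell_k-2^{-k-2})^d$, closed cubes $K_k\subset U_k$ and numbers $\alpha_k>0$. Start with $V_0=1$, any $K_0$, and $\alpha_0=1$. Here $\lambda$ is the ground state energy, so this is a cell of multiplicity $m_0=1$ and index $\nu_0=0$. To obtain $(U_{k+1},V_{k+1})$, apply Proposition \ref{glue} with $J_k$, $K_k$, $k$ and $\eps_k=2^{-k-2}\min(\alpha_0,\dots,\alpha_k)$. By c) there are $\alpha_{k+1}>0$ and, for all $i,j$, subspaces of $C_0^\infty(Y_i^1\cup Y_j^2)$ of dimension $J_k^{d-1}m_k/2$ on which
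\begin{equation}\label{margin}
\int\big(|\nabla u|^2+V_{k+1}u^2\big)\le(\lambda-\alpha_{k+1})\|u\|_2^2.
\end{equation}
Choose $K_{k+1}$ to contain the supports of these functions, the $J_k^d$ translates of $K_k$, and $[1,\ell_{k+1}-1]^d$. From b) we obtain inductively
\begin{equation}\label{dens}
1-\delta\le m_k/\ell_k^d\le1,\qquad\nu_k/\ell_k^d\le\delta.
\end{equation}

Let $\Omega$ be the inverse limit of the groups $\ZZ^d/\ell_k\ZZ^d$ with its Haar measure. The action $T_\gamma\omega=\omega-\gamma$ is ergodic. Represent $\omega$ by points $\omega_k\in\{0,\dots,\ell_k-1\}^d$. The cubes $(0,\ell_k)^d-\omega_k$ are increasing in $k$. They exhaust $\RR^d$ for $\omega$ in an invariant set of full measure, to which we restrict. By a) the limit
\[ V^\omega(x)=\lim_{k\to\infty}V_k(x+\omega_k) \]
exists locally uniformly with all derivatives. It is a smooth, non-negative and compatible potential, and
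\begin{equation}\label{tail}
|V^\omega-V_k(\cdot+\omega_k)|\le\sum_{j\ge k}\eps_j<\alpha_k\quad\text{on }K_k-\omega_k.
\end{equation}

We first bound the IDS. Let $Q=(-s,s)^d$ with $s\in\NN$, and let $X_k(\omega)$ be the number of Dirichlet eigenvalues of $\Delta+V_k$ on $(Q+\omega_k)\cap U_k$ below $\lambda$. Then $\cN^\omega_Q(\lambda)\le\liminf_kX_k(\omega)$. The point $\omega_k$ is uniformly distributed, and the values in one residue class modulo $2s$ give disjoint cubes. So (\ref{super}) and (\ref{dens}) yield $\EE X_k\le(2s)^d\nu_k/\ell_k^d\le\delta|Q|$. By Fatou's lemma $\EE N_Q^\bullet(\lambda)\le\delta$, and (\ref{mean}) gives
\[ N(\lambda)\le\delta. \]

Now consider the step from $\ell_{2k-1}$ to $\ell_{2k}$. Let $i$ and $j$ be the integer parts of the first two coordinates of $\omega_{2k}/\ell_{2k-1}$. Then $(Y_i^1\cup Y_j^2)-\omega_{2k}\subset D_{n_k}$. By (\ref{margin}), (\ref{tail}) and (\ref{dens}),
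\[ N^\omega_{D_{n_k}}(\lambda)\ge\frac{(1-\delta)\,\ell_{2k-1}\,\ell_{2k}^{d-1}/2}{2^{d+1}\,w_{n_k}L_{n_k}^{d-1}}\ge(1-\delta)\,2^{-2d-2}\ge2\delta \]
for all $k$ and all $\omega$. This proves the theorem.
\end{proof}

\section{Discussion}\label{disc}

Theorem \ref{counter} shows that the restriction to continuity points cannot be removed for arbitrary admissible sequences in the operator class of \cite{LPV}. It does not decide this for the smaller class of \cite{PV}, where the potentials are uniformly bounded. For that class and for sequences without the packing property, the question remains open. Our construction needs higher and higher barriers, and on $\RR^3$ this is unavoidable: Bourgain and Klein \cite{BK} proved that the IDS of a bounded ergodic potential on $\RR^d$, $d\le3$, is continuous. By Theorem \ref{main} a), the IDS in Theorem \ref{counter} has a jump at $\lambda$. So in dimension three their theorem does not extend to all smooth non-negative ergodic potentials. The construction also needs room for disjoint wires, and we do not know what happens for $d=2$.

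In Theorem \ref{main} c) the sequence may depend on the operators. It could be chosen independently of them if every amenable covering had an admissible packing sequence. By Proposition \ref{examples}, this would follow from a positive answer to the open question whether every amenable group has a F{\o}lner sequence of tiles \cite{We,DHZ}. The packing property asks for less, namely for disjoint translates which fill a fixed positive proportion of the space.

\end{document}
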